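\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A dimension-free threshold in a tumor invasion model]{A dimension-free threshold for boundedness in a chemotaxis model for tumor invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for the tumor invasion system
\[
\begin{cases}
u_t=\nabla\cdot\big((1+u)^{m-1}\nabla u-u(1+u)^{q-1}\nabla v\big),\\
v_t=\Delta v+wz,\qquad w_t=-wz,\qquad z_t=\Delta z-z+u
\end{cases}
\]
in a smooth bounded domain of $\R^n$. For $n\ge4$, large solutions were known to be bounded if $q<m-1+\frac4n$. We prove that all solutions are global, bounded and exponentially convergent, in every dimension, whenever
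\[
q<\max\Big\{m,\frac{m+1}2\Big\}.
\]
For linear sensitivity this replaces $m>2-\frac4n$ by $m>1$, and even a diffusivity of order $\ln^3u$ suffices. For $m\ge1$ the threshold $q=m$ is the optimal dimension-free one, since we also obtain finite-time blow-up for $q>m+\frac2n$. The semilinear model $m=q=1$, for which Jin and Xiang asked whether blow-up occurs, lies on the threshold. For it we exclude, for all data and in every dimension, both infinite-time blow-up and blow-up at the self-similar rate.
\end{abstract}

\maketitle

\section{Introduction and main results}
This paper is concerned with the chemotaxis system
\begin{equation}\label{model}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v),&x\in\Omega,\ t>0,\\
v_t=\Delta v+wz,&x\in\Omega,\ t>0,\\
w_t=-wz,&x\in\Omega,\ t>0,\\
z_t=\Delta z-z+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu z=0,&x\in\partial\Omega,\ t>0,\\
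(u,v,w,z)(x,0)=(u_0,v_0,w_0,z_0)(x),&x\in\Omega,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^n$ with smooth boundary. We always assume that
\begin{equation}\label{data}
u_0,v_0,z_0\in W^{1,\infty}(\Omega)\text{ and }w_0\in C^1(\bar\Omega)\text{ are nonnegative},\qquad u_0\not\equiv0,
\end{equation}
and that $D$ and $S$ are smooth on $[0,\infty)$ with $D>0$, $S(0)=0$ and $S>0$ on $(0,\infty)$. The prototypes are
\begin{equation}\label{proto}
D(s)=(1+s)^{m-1},\qquad S(s)=s(1+s)^{q-1}.
\end{equation}
The case $m=q=1$, which we call the \emph{semilinear model}, was introduced by Fujie, Ito and Yokota \cite{FIY} as a variant of the Chaplain--Anderson model \cite{CA}. Tumor cells $u$ secrete an enzyme $z$. The enzyme converts the immobile extracellular matrix $w$ into a diffusible active form $v$, which attracts the cells. We call a solution \emph{bounded} if it is global and
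\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}+\|w(\cdot,t)\|_{L^\infty}+\|z(\cdot,t)\|_{L^\infty}\big)<\infty.
\]

In the Keller--Segel system the cells produce their attractant directly, and the critical dimension is two. In \eqref{model} the signal passes through two heat equations. This extra smoothing underlies the following known results.
\begin{itemize}
\item[(R1)] (\textbf{Low dimensions}) For $n\le3$, all solutions of the semilinear model are bounded and tend to constants \cite{FIWY}.
\item[(R2)] (\textbf{Small data}) For $n\ge4$ the same holds if $\|u_0\|_{L^{n/4}}$, $\|z_0\|_{L^{n/2}}$ and $\|\nabla v_0\|_{L^n}$ are small. Bounded solutions converge exponentially \cite{JX}.
\item[(R3)] (\textbf{Nonlinear diffusion}) For $n\ge4$ and \eqref{proto}, all solutions are bounded if $q<m-1+\frac4n$ \cite{JLS}. See \cite{FIIY,IY} for matrix-dependent and degenerate diffusion.
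\end{itemize}

Jin and Xiang \cite{JX} asked whether this indirect chemotaxis can make large solutions blow up when $n\ge4$. Systems in which the matrix is not used up suggest that it can, and that the exponent in (R3) is the right one. Indeed, for the two-chemical system of Fujie and Senba \cite{FS} the critical dimension is four, and finite-time blow-up occurs in higher dimensions \cite{MLL}. For a quasilinear relative, Tao and Winkler \cite{TW} proved that the line $q=m-1+\frac4n$ is critical.

We show that \eqref{model} behaves differently. Its range of boundedness does not shrink as $n\to\infty$, and it extends right up to the semilinear model. For general $D$ and $S$ we use a doubling condition: there is $K\ge1$ such that
\begin{equation}\label{doubling}
D(s)\le KD(s'),\quad S(s)\le KS(s')\qquad\text{if }s,s'\ge1\text{ and }\tfrac14\le\tfrac s{s'}\le4.
\end{equation}

\begin{theorem}[Boundedness, convergence and blow-up for \eqref{model}]\label{main}
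\leavevmode
\begin{itemize}
\item[(R4)] (\textbf{Boundedness in every dimension}) Let $n\ge1$. Assume \eqref{doubling} and
\begin{equation}\label{sub}
\lim_{s\to\infty}\frac{S(s)\ln^2s}{s\max\{D(s),\sqrt{D(s)}\}}=0.
\end{equation}
Then every solution of \eqref{model} is bounded.
\item[(R5)] (\textbf{Exponential convergence}) For every bounded solution there are $C,\kappa>0$ such that, with bars denoting averages over $\Omega$,
\[
\|(u,v,w,z)(\cdot,t)-(\bar u_0,\bar v_0+\bar w_0,0,\bar u_0)\|_{L^\infty}\le Ce^{-\kappa t},\qquad t>0.
\]
\item[(R6)] (\textbf{Finite-time blow-up}) Let $\Omega$ be the unit ball of $\R^n$, $n\ge2$, and assume \eqref{proto} with $m\ge1$ and $q>m+\frac2n$. For every radial $u_0$ there are a smooth $w_0$ and a constant $z_0$ such that the solution with $v_0\equiv0$ blows up in finite time.
\item[(R7)] (\textbf{The semilinear model}) Let $n\ge1$ and $m=q=1$. There is $\eps_0=\eps_0(\Omega)>0$ such that every solution with $\|w_0\|_{L^\infty}\le\eps_0$ is bounded. For arbitrary data, either the solution is bounded, or it blows up at a finite time $T_m$ and
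\[
\limsup_{t\nearrow T_m}\,(T_m-t)\|(wz)(\cdot,t)\|_{L^\infty}=\limsup_{t\nearrow T_m}\,(T_m-t)^2\|u(\cdot,t)\|_{L^\infty}=\infty.
\]
\end{itemize}
\end{theorem}

For \eqref{proto}, condition \eqref{sub} reads $q<\max\{m,\frac{m+1}2\}$. Thus (R4) and (R6) give the following dichotomy.

\begin{corollary}
Assume \eqref{proto} with $m\ge1$. If $q<m$, all solutions are bounded in all dimensions. If $q>m$, some solutions blow up in finite time in all sufficiently high dimensions.
\end{corollary}

In particular, the line $q=m-1+\frac4n$ is not critical for any $n\ge5$. With $S(s)=s$, (R4) applies to every $m>1$ and even to $D(s)=\ln^3(e+s)$. With $D\equiv1$, it applies to $S(s)=s/\ln^3(e+s)$. The bound involves $D$ and $S$ only on $[1,\infty)$, so it is uniform along the usual approximations of porous medium diffusion $\Delta u^m$.

The rate $(T_m-t)^{-2}$ in (R7) is the one dictated by the scaling $u\mapsto\lambda^4u(\lambda x,\lambda^2t)$. For the semilinear model itself, (R7) is only a partial answer to the question in \cite{JX}: we do not exclude finite-time blow-up that is faster than self-similar. For fixed $n\ge4$ we also leave undecided the strip $m\le q\le m+\frac2n$.

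The mechanism behind (R4) is that each point carries a finite supply of matrix. We show that this bounds $\nabla v$ in $L^\infty_xL^2_t$ up to a logarithm, and this norm is scale invariant in every dimension. The bound is then inserted into an iteration due to Kilpel\"ainen and Mal\'y \cite{KM}, in a form based on energy inequalities as in \cite{Min}. The smoothing in the $z$-equation is not used for (R4). The proof of (R6) ends with a moment argument of the kind used by Toscani \cite{Tos} for superlinear Fokker--Planck equations. The exclusion of self-similar blow-up is related in spirit to the terminal-time analysis of Shi, Wang and Yang \cite{SWY} for the consumption system. Their proof relies on an entropy for which we know no analogue in \eqref{model}.

\section{Preliminaries}
Let $p(t,x,y)=p(t,y,x)$ be the Neumann heat kernel of $\Omega$, and let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$. The following estimates are classical; see \cite{Dav,GS}, \cite[Chapter IV]{LSU} and \cite[Lemma 2.2]{SWY}.

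\begin{lemma}\label{kernel}
There are $k_1,k_2\ge1$, depending only on $\Omega$, such that with $G_t(x)=t^{-n/2}e^{-|x|^2/(k_1t)}$ the following hold for $x,y\in\bar\Omega$.
\begin{itemize}
\item[(i)] $p+\sqrt t\,|\nabla_xp|+t|\partial_tp|\le k_1G_t(x-y)$ for $0<t\le1$.
\item[(ii)] $p\ge k_2^{-1}t^{-n/2}e^{-k_2|x-y|^2/t}$ for $0<t\le1$.
\item[(iii)] $k_2^{-1}\le p\le k_1$ and $|\nabla_xp|+|\partial_tp|\le k_1e^{-\lambda_1t}$ for $t\ge1$.
\end{itemize}
\end{lemma}

We also use the standard local theory; see \cite{FIY,FIWY} for the semilinear model and \cite{JLS} for the quasilinear one.

\begin{lemma}\label{local}
Problem \eqref{model} has a unique nonnegative classical solution on a maximal interval $[0,T_m)$. It is continuous on $\bar\Omega\times[0,T_m)$, with $u,v,z\in C^{2,1}(\bar\Omega\times(0,T_m))$ and $v\in L^\infty_{\rm loc}([0,T_m);W^{1,\infty}(\Omega))$. If $T_m<\infty$, then $u$ is unbounded on $\Omega\times(0,T_m)$.
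\end{lemma}

Throughout the paper we write
\[
f=wz,\qquad Z(x,t)=\int_0^tz(x,s)\,ds,\qquad M=\|w_0\|_{L^\infty},
\]
and we set $f=0$ for $t<0$. We put $B_r(x)=\{y\in\bar\Omega:|y-x|\le r\}$, so that $|B_r(x)|\ge cr^n$ for $x\in\bar\Omega$ and $r\le1$.

\begin{lemma}\label{basic}
The integrals $\int_\Omega u$ and $\int_\Omega(v+w)$ are conserved. Moreover:
\begin{itemize}
\item[(i)] $w=w_0e^{-Z}$ and $\int_0^{T_m}f(x,t)\,dt\le M$ for every $x\in\bar\Omega$.
\item[(ii)] $z\le\max\{\|z_0\|_{L^\infty},\max_{\bar\Omega\times[0,T]}u\}$ on $\bar\Omega\times[0,T]$ for $T<T_m$.
\item[(iii)] $w\le Me^{-k_3\|u_0\|_{L^1}(t-2)}$ for $2\le t<T_m$, where $k_3=e^{-2}/k_2$.
\end{itemize}
\end{lemma}
\begin{proof}
The conservation laws and (i) follow by integration, and (ii) by comparison. For $t\ge2$, Lemma \ref{kernel}(iii) gives $z(\cdot,t)\ge\int_1^2e^{-s}e^{s\Delta}u(\cdot,t-s)\,ds\ge k_3\|u_0\|_{L^1}$, which implies (iii).
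\end{proof}

\section{Boundedness in arbitrary dimensions}
\subsection{Estimates for the signal}
For $j\ge0$ let $\rho_j=2^{-j}$. The amount of matrix released near $(x,t)$ at scale $\rho_j$ is measured by
\[
a_j(x,t)=\int_0^{\rho_j^2}\!\int_\Omega G_{\rho_j^2}(x-y)f(y,t-s)\,dy\,ds.
\]

\begin{lemma}\label{dyadic}
There are $C=C(\Omega)$, $C_0=C_0(\Omega,M,\|v_0\|_{W^{1,\infty}})$ and a function $b$ with $\|b\|_{L^\infty(0,T_m)}+\|b\|_{L^2(0,T_m)}\le C_0$ such that, on $\bar\Omega\times(0,T_m)$,
\begin{gather}
v\le C_0+C\sum_ja_j,\qquad|\nabla v|\le b(t)+C\sum_j\rho_j^{-1}a_j,\label{dec}\\
a_j\le CM,\qquad\int_0^{T_m}a_j(x,t)\,dt\le CM\rho_j^2.\label{aj}
\end{gather}
\end{lemma}
\begin{proof}
Both bounds in \eqref{aj} follow from Lemma \ref{basic}(i) and Fubini's theorem. For \eqref{dec} we use
\begin{equation}\label{duh}
v(x,t)=e^{t\Delta}v_0(x)+\int_0^\infty\!\int_\Omega p(s,x,y)f(y,t-s)\,dy\,ds.
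\end{equation}
For $\rho_{j+1}^2\le s\le\rho_j^2$ we have $p+\rho_j|\nabla_xp|\le CG_{\rho_j^2}(x-y)$. Hence the range $s\le1$ is covered by the sums in \eqref{dec}.

The range $s\ge1$ contributes at most $k_1M|\Omega|$ to $v$ and at most $k_1\int_1^\infty e^{-\lambda_1s}\|f(\cdot,t-s)\|_{L^1}ds$ to $|\nabla v|$. Since $\iint f\le M|\Omega|$, this convolution is bounded in $L^2\cap L^\infty$. Finally, $\nabla e^{t\Delta}v_0(x)=\int_\Omega\nabla_xp(t,x,y)(v_0(y)-v_0(x))\,dy$ has modulus at most $Ce^{-\lambda_1t}\|v_0\|_{W^{1,\infty}}$.
\end{proof}

\begin{lemma}\label{key}
If $T<T_m$, $h\ge4$ and $z\le h$ on $\bar\Omega\times[0,T]$, then on this set
\[
v\le C\ln h,\qquad|\nabla v|\le C\sqrt h,\qquad\sup_{x\in\bar\Omega}\int_0^T|\nabla v(x,t)|^2dt\le C\ln^2h,
\]
with $C$ independent of $T$ and $h$.
\end{lemma}
\begin{proof}
Since $f\le Mh$, we have $a_j\le CM\min\{1,h\rho_j^2\}$. Multiplying this by the second bound in \eqref{aj} gives
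\[
\|\rho_j^{-1}a_j(x,\cdot)\|_{L^2(0,T)}\le CM\min\{1,\sqrt h\rho_j\}.
\]
All three claims follow by summation in \eqref{dec}.
\end{proof}

By Lemmas \ref{local}, \ref{basic} and \ref{key}, a solution is bounded as soon as $u$ is bounded on $\Omega\times(0,T_m)$.

\subsection{A local energy inequality}
For the rest of this section we assume \eqref{doubling}. Suppose that $x_0\in\bar\Omega$ and $t_0<T_m$ satisfy
\begin{equation}\label{record}
h:=u(x_0,t_0)=\max_{\bar\Omega\times[0,t_0]}u>4\max\{1,\|u_0\|_{L^\infty},\|z_0\|_{L^\infty}\}.
\end{equation}
We have to bound $h$ independently of $(x_0,t_0)$. Put
\[
U=\frac uh,\qquad d=D(h),\qquad\eps=\frac{S(h)}{hd},\qquad\delta=\frac{S(h)}{h\max\{d,\sqrt d\}}.
\]
With $\hat D(s)=D(hs)/D(h)$ and $\hat S(s)=S(hs)/S(h)$, the first equation becomes
\[
U_t=d\,\nabla\cdot\big(\hat D(U)\nabla U-\eps\hat S(U)\nabla v\big),
\]
and $K^{-1}\le\hat D,\hat S\le K$ on $[\frac14,1]$. Define $\gamma:\R\to\R$ by $\gamma(\frac14)=0$, $\gamma'=\hat D/\hat S$ on $(\frac14,1)$ and $\gamma'=1$ elsewhere. Then $K^{-2}\le\gamma'\le K^2$.

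When diffusion is fast, we absorb the drift into the unknown. Set
\[
(g,\tilde g)=\begin{cases}(\eps v,0)&\text{if }d\ge1,\\(0,\eps v)&\text{if }d<1,\end{cases}\qquad\mu=\gamma(U)-g.
\]
In both cases
\begin{equation}\label{g}
0\le g\le\delta v,\qquad g_t\ge\Delta g,\qquad|\nabla g|^2+d|\nabla\tilde g|^2=\delta^2|\nabla v|^2.
\end{equation}

\begin{lemma}\label{energy}
Let $k\ge0$ and $\xi=(\mu-k)_+$, and let $\eta$ be smooth with $0\le\eta\le1$. Then, with $C=C(K)$ and double integrals over $\Omega\times(0,t_0)$,
\[
\sup_{t<t_0}\int_\Omega\xi^2\eta^2+d\iint|\nabla(\xi\eta)|^2\le C\iint\xi^2(d|\nabla\eta|^2+|\eta_t|)+C\delta^2\iint\eta^2|\nabla v|^2.
\]
\end{lemma}
\begin{proof}
Let
\[
\Phi=\int_0^U(\gamma(s)-g-k)_+ds,\qquad\psi=\big(U-\gamma^{-1}(g+k)\big)_+.
\]
Then $\Phi_t=\xi U_t-\psi g_t$. The bounds on $\gamma'$ give, almost everywhere,
\[
\frac{\xi^2}{2K^2}\le\Phi\le\frac{K^2\xi^2}2,\qquad0\le\psi\le K^2\xi,\qquad|\nabla\psi|\le K^2(|\nabla\xi|+2|\nabla g|).
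\]
Where $\xi>0$ we have $U>\frac14$, and so $\hat D\nabla U-\eps\hat S\nabla v=\hat S(\nabla\xi-\nabla\tilde g)$ there. Using $g_t\ge\Delta g$ and the boundary conditions, we obtain
\[
\frac d{dt}\int_\Omega\Phi\eta^2\le-d\int_\Omega\hat S(U)(\nabla\xi-\nabla\tilde g)\cdot\nabla(\xi\eta^2)+\int_\Omega\nabla g\cdot\nabla(\psi\eta^2)+2\int_\Omega\Phi\eta\eta_t.
\]
By Young's inequality, the first term on the right is at most
\[
-\frac d{2K}\int_\Omega\eta^2|\nabla\xi|^2+Cd\int_\Omega\big(\xi^2|\nabla\eta|^2+\eta^2|\nabla\tilde g|^2\big).
\]
The second term vanishes if $d<1$. If $d\ge1$, it is at most
\[
\frac d{4K}\int_\Omega\eta^2|\nabla\xi|^2+C\int_\Omega\big(d\xi^2|\nabla\eta|^2+\eta^2|\nabla g|^2\big).
\]
By \eqref{record}, $\xi=0$ for $t$ near $0$. An integration in time and \eqref{g} complete the proof.
\end{proof}

\subsection{Iteration over scales}
Extend $\mu$ and $\nabla v$ by zero to $t<0$. For $0<r\le1$ and $k\ge0$, let $Q_r=B_r(x_0)\times(t_0-r^2/d,t_0)$ and
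\[
E(k,r)=\Big(\frac d{r^{n+2}}\iint_{Q_r}(\mu-k)_+^2\Big)^{1/2},\qquad\omega(r)=\delta\Big(\frac1{r^n}\iint_{Q_r}|\nabla v|^2\Big)^{1/2}.
\]

\begin{lemma}\label{step}
There is $C_1=C_1(\Omega,K)$ such that for $0\le k<l$ and $0<r\le1$,
\[
E(l,r/2)\le C_1\Big(\frac{E(k,r)}{l-k}\Big)^{\frac2{n+2}}\big(E(k,r)+\omega(r)\big).
\]
\end{lemma}
\begin{proof}
Choose a cut-off $\eta$ for $Q_r$ that equals $1$ on $Q_{r/2}$, vanishes for $|x-x_0|\ge r$ and for $t\le t_0-r^2/d$, and satisfies $d|\nabla\eta|^2+|\eta_t|\le Cd/r^2$. Write $\phi=(\mu-k)_+\eta$ and $A=E(k,r)+\omega(r)$. Lemma \ref{energy} and $r\le1$ give
\[
\sup_{t<t_0}\|\phi\|_{L^2}^2+d\int_0^{t_0}\|\phi\|_{W^{1,2}}^2dt\le Cr^nA^2.
\]
We apply the Gagliardo--Nirenberg inequality $\int_\Omega\phi^{2+4/n}\le C\|\phi\|_{W^{1,2}}^2\|\phi\|_{L^2}^{4/n}$. It shows that $\|\phi\|_{L^{2+4/n}(Q_r)}\le CA$, when Lebesgue measure is multiplied by $d/r^{n+2}$. With this normalization, Chebyshev's inequality bounds the measure of $Q_r\cap\{\mu>l\}$ by $E(k,r)^2/(l-k)^2$. Since $(\mu-l)_+\le\phi$ on $Q_{r/2}$, the claim follows from H\"older's inequality.
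\end{proof}

\begin{proof}[Proof of (R4)]
Assume \eqref{record}. Fix $L$ with $C_1L^{-2/(n+2)}=\frac12$, and define
\[
l_0=0,\qquad E_j=E(l_j,\rho_j),\qquad l_{j+1}=l_j+LE_j.
\]
Then $E_{j+1}\le\frac12(E_j+\omega(\rho_j))$. This follows from Lemma \ref{step} if $E_j>0$, and it is trivial if $E_j=0$. Hence
\[
\sum_jE_j\le2E_0+\sum_j\omega(\rho_j).
\]
Since $\mu\le K^2$, and $\mu\le0$ wherever $u\le h/4$, conservation of mass gives $E_0^2\le4K^4\|u_0\|_{L^1}/h$. By Lemmas \ref{basic}(ii) and \ref{key},
\[
\omega(r)\le C\delta\min\big\{\ln h,\ r\sqrt{h/d}\big\}.
\]
Iterating \eqref{doubling} shows that $d\ge h^{-C}$. Therefore $\sum_j\omega(\rho_j)\le C\delta\ln^2h$.

In particular $E_j\to0$, and $l_j$ increases to $l_\infty=L\sum_jE_j$. As $\mu$ is continuous at $(x_0,t_0)$, this forces $\mu(x_0,t_0)\le l_\infty$. Using $U(x_0,t_0)=1$ and $g\le C\delta\ln h$, we arrive at
\[
\frac3{4K^2}\le\gamma(1)=(\mu+g)(x_0,t_0)\le\frac C{\sqrt h}+C\frac{S(h)\ln^2h}{h\max\{D(h),\sqrt{D(h)}\}},
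\]
with $C$ independent of $x_0$, $t_0$ and $h$. By \eqref{sub}, the right-hand side tends to zero as $h\to\infty$. Thus $u$ is bounded on $\Omega\times(0,T_m)$.
\end{proof}

\section{Exponential convergence of bounded solutions}
We follow the order of estimates used in \cite{JX}.

\begin{proof}[Proof of (R5)]
By Lemma \ref{basic}(iii), $w$ and $f$ decay exponentially in $L^\infty$. By \eqref{duh} and Lemma \ref{kernel}, so does $\nabla v$. Since $\bar v=\bar v_0+\bar w_0-\bar w$, this proves the claim for $v$.

On the range of $u$, the function $D$ is bounded away from zero and $S$ is bounded. Hence
\[
\frac d{dt}\int_\Omega(u-\bar u_0)^2\le-c\int_\Omega|\nabla u|^2+C\int_\Omega|\nabla v|^2,
\]
and Poincar\'e's inequality gives exponential decay of $u-\bar u_0$ in $L^2$. The function $u$ is a bounded solution of a uniformly parabolic equation with the bounded forcing flux $S(u)\nabla v$. It is therefore uniformly H\"older continuous for $t\ge1$ \cite{PV}, and interpolation yields exponential decay in $L^\infty$. The claim for $z$ follows by comparison in the fourth equation.
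\end{proof}

\section{Finite-time blow-up above the threshold}
In this section we assume the hypotheses of (R6) and write $r=|x|$. By uniqueness, radial data give radial solutions. We first let the degradation of the matrix build a potential well of any prescribed depth.

\begin{lemma}\label{well}
There are a radial function $0\le\phi\in C_c^\infty(\Omega\setminus\{0\})$ and constants $t_1,\zeta\ge1$ and $c_1>0$ with the following property. If $\Lambda>0$, $(v_0,w_0,z_0)=(0,\Lambda\phi,\zeta)$ and $T_m>t_1+1$, then
\[
v_r\le-c_1\Lambda r(1-r)\qquad\text{for }t_1\le t\le t_1+1.
\]
\end{lemma}
\begin{proof}
The first nonconstant radial Neumann eigenfunction is $e_1=r^{1-n/2}J_{n/2-1}(kr)$, where $k$ is the first positive zero of the Bessel function $J_{n/2}$. It is positive near $0$, and $e_1'=-kr^{1-n/2}J_{n/2}(kr)\le-cr(1-r)$. Choose $\phi\not\equiv0$ supported where $e_1>0$. In the expansion of $e^{t\Delta}\phi-\bar\phi$, the term with $e_1$ has a positive coefficient and dominates in $C^2(\bar\Omega)$ for large $t$. The radial derivative of the remainder vanishes at $r=0$ and $r=1$. So there are $t_1\ge1$ and $c_1>0$ with
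\[
(e^{t\Delta}\phi)_r\le-2c_1r(1-r)\qquad\text{for }t_1\le t\le t_1+1.
\]

For $x\in\operatorname{supp}\phi$ and $s\le1$, the average of $G_s(\cdot-y)$ over the sphere of radius $|x|$ is at most $Cs^{-1/2}$, uniformly in $y$. Since $u$ is radial, $e^{s\Delta}u\le C(1+s^{-1/2})\|u_0\|_{L^1}$ on $\operatorname{supp}\phi$. Hence $\zeta e^{-t}\le z\le\zeta+C$ there, with $C$ independent of $\Lambda$ and $\zeta$.

Put $\sigma=\zeta^{-1/2}$. For $t\ge\sigma$ we have $Z\ge\sqrt\zeta/2$, and so
\[
\frac f\Lambda\le C\zeta e^{-\sqrt\zeta/2}\quad(t\ge\sigma),\qquad\Big|\int_0^\sigma\frac f\Lambda\,dt-\phi\Big|\le Ce^{-\sqrt\zeta/2}.
\]
By \eqref{duh}, it follows that $R=v/\Lambda-e^{t\Delta}\phi\to0$ in $C^1(\bar\Omega)$ as $\zeta\to\infty$, uniformly in $\Lambda$ and in $t\in[\frac12,t_1+1]$. Near $r=0$ and near $r=1$, $R$ solves the homogeneous heat equation, with the Neumann condition at $r=1$. By local regularity, the convergence holds in $C^2$ there for $t\ge t_1$. Thus $|R_r|\le c_1r(1-r)$ once $\zeta$ is large.
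\end{proof}

\begin{proof}[Proof of (R6)]
Take the data of Lemma \ref{well} and suppose that $T_m>t_1+1$. The constants below do not depend on $\Lambda$. Since $q-m>\frac2n$, we can fix $\alpha$ with
\begin{equation}\label{alpha}
\max\Big\{0,\frac{2q}{q-m}-n\Big\}<\alpha<n(q-1).
\end{equation}
Let $\psi(r)=\int_r^1s^{\alpha-1}(1-s)\,ds$. As $n+\alpha>2$, we have $\psi\in W^{2,1}(\Omega)$. Moreover $\psi'(1)=0$ and
\[
\Delta\psi=(n+\alpha-1)r^{\alpha-1}-(n+\alpha-2)r^{\alpha-2}.
\]
Choose $r_1<1$ such that $\Delta\psi\ge\frac12$ for $r\ge r_1$. Put
\[
Y=\int_\Omega u\psi,\qquad I=\int_\Omega u^qr^\alpha(1-r)^2,\qquad P(s)=\int_0^sD.
\]
We have $s\le P(s)\le C(s+s^m)$ and $S(s)\ge s^q$. Therefore, on $[t_1,t_1+1]$,
\begin{align*}
Y'&=\int_\Omega P(u)\Delta\psi+\int_\Omega S(u)\psi'v_r\\
&\ge\frac12\|u_0\|_{L^1}+c_1\Lambda I-\frac12\int_{r<r_1}u-C\int_{r<r_1}(u+u^m)r^{\alpha-2}.
\end{align*}
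By \eqref{alpha}, the functions $r^{-\alpha/(q-1)}$ and $r^{\alpha-2q/(q-k)}$, $k\in\{1,m\}$, are integrable over $\Omega$. Since $\psi\le C(1-r)^2$, H\"older's inequality gives
\[
Y+\int_{r<r_1}u\le CI^{1/q},\qquad\int_{r<r_1}u^kr^{\alpha-2}\le CI^{k/q}.
\]
As $1\le m<q$, Young's inequality shows that for all large $\Lambda$,
\[
Y'\ge\frac14\|u_0\|_{L^1}+\frac{c_1}2\Lambda I\ge c(1+\Lambda Y^q).
\]
Integration over $[t_1,t_1+1]$ yields $c\le\int_0^\infty(1+\Lambda s^q)^{-1}ds=C\Lambda^{-1/q}$. This is false for large $\Lambda$, and then $T_m\le t_1+1$.
\end{proof}

\section{The semilinear model on the threshold}
Now let $D\equiv1$ and $S(s)=s$. Here we cannot afford the logarithms of Section 3. We avoid them by using the diffusion of $z$: enzyme that is present at some scale depletes the matrix in a whole neighborhood of that size.

\subsection{Small matrix density and infinite-time blow-up}
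\begin{lemma}\label{rate}
If $u\le h$ on $\bar\Omega\times[0,T]$, $T<T_m$, and $h\ge\max\{4,\|z_0\|_{L^\infty}^2\}$, then $f\le CM\sqrt h\,e^{-Z/2}$ on this set, with $C=C(\Omega)$.
\end{lemma}
\begin{proof}
Set $u=0$ for $t<0$ and $\tilde z(\cdot,t)=\int_0^\infty e^{-s}e^{s\Delta}u(\cdot,t-s)\,ds$. Then $\tilde z\le z\le\tilde z+\sqrt h$. For $0<\theta\le\frac12$,
\[
\tilde z(x,t)-2\tilde z(x,t-\theta)\le h\theta+h\int_0^\infty e^{-s}\int_\Omega\big(p(s+\theta,x,y)-2p(s,x,y)\big)_+dy\,ds.
\]
The inner integral is at most $1$ for $s\le\theta$, and at most $C\theta$ for $s\ge\frac12$.

For $\theta\le s\le\frac12$, Lemma \ref{kernel}(i) gives $p(s+\theta)-p(s)\le A:=C(\theta/s)G_{2s}(x-y)$. By Lemma \ref{kernel}(ii), for a small $\beta=\beta(\Omega)>0$,
\[
(A-p(s))_+\le A^{1+\beta}p(s)^{-\beta}\le C(\theta/s)^{1+\beta}G_{4s}(x-y).
\]
Altogether, $\tilde z(x,t)\le2\tilde z(x,t-\theta)+Ch\theta$. Averaging over $\theta\in(0,h^{-1/2})$ gives $z\le C\sqrt h(1+Z)$. It remains to recall that $f=w_0ze^{-Z}$.
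\end{proof}

\begin{lemma}\label{small}
There is $\eps_0=\eps_0(\Omega)>0$ such that every solution with $M\le\eps_0$ is bounded.
\end{lemma}
\begin{proof}
In this proof $c$, $C$ and $L$ depend only on $\Omega$, and $C_0$ is as in Lemma \ref{dyadic}. Assume \eqref{record} with $h\ge\max\{\|z_0\|_{L^\infty}^2,4k_1\|u_0\|_{L^1}\}$. The function
\[
H(\tau)=\big(e^{\tau\Delta}u(\cdot,t_0-\tau)\big)(x_0)
\]
is continuous, with $H(0)=h$ and $H(t_0)<h/4$. Let $r^2$ be the first $\tau$ with $H(\tau)=h/2$. Since $H(\tau)\le k_1(1+\tau^{-n/2})\|u_0\|_{L^1}$,
\begin{equation}\label{rh}
r^n\le4k_1\|u_0\|_{L^1}/h\le1.
\end{equation}

\emph{Step 1: depletion near $(x_0,t_0)$.} For $r^2/2\le\tau\le r^2$ we have $H(\tau)\ge h/2$. As $u\le h$, Lemma \ref{kernel}(i) provides $L$ such that $\int_{B_{Lr}(x_0)}u(\cdot,t_0-\tau)\ge chr^n$ for these $\tau$. By Lemma \ref{kernel}(ii) and Duhamel's formula, $z\ge chr^2$ on $B_{2r}(x_0)\times[t_0-r^2/4,t_0]$. Hence $Z\ge chr^4$ on $B_{2r}(x_0)\times[t_0-r^2/8,t_0]$. On this last set, Lemma \ref{rate} gives
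\[
f\le CM\sqrt h\,e^{-chr^4}\le CMr^{-2}.
\]

\emph{Step 2: the drift.} Let $Q=B_r(x_0)\times[t_0-r^2/16,t_0]$. If $(x,t)\in Q$ and $\rho_j\le r/4$, then $a_j(x,t)\le CM\rho_j^2/r^2$. Indeed, Step 1 handles $|y-x|\le r$, while Lemma \ref{basic}(i) and the Gaussian tail handle $|y-x|>r$. For the other $j$ we use $a_j\le CM$. Thus \eqref{dec} gives
\begin{equation}\label{near}
|\nabla v|\le C_0+CM/r\qquad\text{on }Q.
\end{equation}
For every $x\in\bar\Omega$, \eqref{dec} and \eqref{aj} also give
\begin{equation}\label{far}
\int_{t_0-r^2}^{t_0}|\nabla v(x,t)|\,dt\le C_0r^2+CM\sum_j\min\Big\{\frac{r^2}{\rho_j},\rho_j\Big\}\le C_0r^2+CMr.
\end{equation}

\emph{Step 3: conclusion.} By Duhamel's formula for $u$,
\[
\frac h2=H(0)-H(r^2)\le k_1h\int_0^{r^2}\!\int_\Omega s^{-1/2}G_s(x_0-y)|\nabla v(y,t_0-s)|\,dy\,ds.
\]
Where $(y,t_0-s)\in Q$ we use \eqref{near}. Elsewhere $s^{-1/2}G_s\le Cr^{-1}G_{2r^2}$, and we use \eqref{far}. The result is $1\le C_2(C_0r+M)$ with $C_2=C_2(\Omega)$. If $M\le\eps_0:=1/(2C_2)$, then $r\ge1/(2C_0C_2)$, and \eqref{rh} bounds $h$.
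\end{proof}

\subsection{Exclusion of the self-similar rate}
Suppose that $T:=T_m<\infty$, and write $r=r(t)=\sqrt{T-t}$. The next lemma says that, around a given point, little matrix is released at most scales.

\begin{lemma}\label{scales}
Let $N\ge2$, and let $t_N<T$ satisfy $Nr(t_N)\le\min\{1,\sqrt T\}$. For $x_0\in\bar\Omega$ and $t\in[t_N,T)$ put
\[
F(t)=r^{-n}\int_{T-N^2r^2}^t\int_{B_{Nr}(x_0)}f.
\]
Then $\int_{t_N}^T\frac{F(t)}{T-t}\,dt\le C(\Omega,N)M$.
\end{lemma}
\begin{proof}
The function $W(\rho)=\max_{B_\rho(x_0)}w(\cdot,T-\rho^2)$ is nondecreasing, with values in $[0,M]$. Define $\zeta(t)$ like $F(t)$, with $z$ in place of $f$. Since $f=wz=-w_t$,
\[
F\le C_NW(Nr)\min\{1,\zeta\}.
\]
Let $x\in B_{r/2}(x_0)$, $s\in[T-N^2r^2,t]$ and $s'\in[T-r^2/2,T-r^2/4]$. From $z_t\ge\Delta z-z$ and Lemma \ref{kernel}(ii) we get $z(x,s')\ge c_Nr^{-n}\int_{B_{Nr}(x_0)}z(\cdot,s)$. Averaging in $s$ and integrating in $s'$, we find $W(r/2)\le W(Nr)e^{-c_N\zeta}$. Hence
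\[
F\le C_N\big(W(Nr)-W(r/2)\big).
\]
The integral of the last difference with respect to $dr/r$ is at most $M\ln(2N)$.
\end{proof}

\begin{lemma}\label{typeI}
The function $(T-t)f$ is unbounded on $\Omega\times(0,T)$.
\end{lemma}
\begin{proof}
Suppose that it is bounded. Then $a_j\le C\min\{1,\rho_j^2/r^2\}$, and \eqref{dec} gives $|\nabla v|\le A/r$ for some $A\ge1$. Put $\ell=n+4$ and $\theta=1/(\ell^2A)$, and fix $L$ with $L^2/(2\sqrt{1+L^2})\ge\ell^2A^2$.

We claim that there are $N$, $t_N$ and $C$, independent of $x_0$, such that
\begin{equation}\label{quiet}
r|\nabla v(x,t)|\le\theta+CF(t)\qquad\text{for }x\in B_{Lr}(x_0),\ t_N\le t<T.
\end{equation}
Multiply \eqref{dec} by $r$. The indices with $\rho_j\notin[r/R,Rr]$ contribute at most $C/R$, which is below $\theta/3$ for a large $R$. The number of remaining indices is bounded in terms of $R$. Take $N\ge R+1$ so large that, for these indices, the points $y\notin B_{Nr}(x_0)$ contribute at most $\theta/3$ in total. This is possible by Lemma \ref{basic}(i) and the Gaussian tail. The points $y\in B_{Nr}(x_0)$ contribute at most $CF(t)$. Finally, $rb(t)\le\theta/3$ if $t_N$ is close to $T$. This proves \eqref{quiet}.

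Let $X=|x-x_0|/r$ and $\varphi=e^{-\sqrt{1+X^2}}$. Then
\[
|\nabla\varphi|\le\frac\varphi r,\qquad\varphi_t=-\frac{X^2}{2r^2\sqrt{1+X^2}}\,\varphi.
\]
Testing the first equation with $\ell u^{\ell-1}\varphi$ and using Young's inequality, we obtain
\[
\frac d{dt}\int_\Omega u^\ell\varphi\le\frac1{r^2}\int_\Omega\Big(2+\ell^2r^2|\nabla v|^2-\frac{X^2}{2\sqrt{1+X^2}}\Big)u^\ell\varphi.
\]
For $X\ge L$ the bracket is at most $2$. For $X\le L$ it is at most $3+CF(t)$, by \eqref{quiet} and $r|\nabla v|\le A$. Gronwall's inequality and Lemma \ref{scales} give $\int_\Omega u^\ell\varphi\le C(T-t)^{-3}$, uniformly in $x_0$. Integrating over $x_0\in\Omega$, we find
\[
\|u(\cdot,t)\|_{L^\ell}\le C(T-t)^{-\frac{n+6}{2\ell}},\qquad0<t<T.
\]
Consequently
\[
\|z(\cdot,t)\|_{L^\infty}\le C+C\int_0^t(t-s)^{-\frac n{2\ell}}(T-s)^{-\frac{n+6}{2\ell}}ds\le C,
\]
because $n+3<\ell$. By Lemma \ref{key}, $\nabla v$ is bounded. Hence $\|u(\cdot,t)\|_{L^\infty}\le C+C\int_0^t(t-s)^{-1/2}\|u(\cdot,s)\|_{L^\infty}ds$, and the singular Gronwall inequality bounds $u$ on $(0,T)$. This contradicts Lemma \ref{local}.
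\end{proof}

\begin{proof}[Proof of (R7)]
The first assertion is Lemma \ref{small}. Let the data be arbitrary. If $T_m=\infty$, Lemma \ref{basic}(iii) provides a time at which $w\le\eps_0$. Applying Lemma \ref{small} from that time on, we see that the solution is bounded.

If $T_m<\infty$, the first upper limit is infinite by Lemma \ref{typeI}. So is the second, because $u\le C(T_m-t)^{-2}$ would imply $z\le C(T_m-t)^{-1}$ by comparison, and hence the same bound for $wz$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CA} M. A. J. Chaplain and A. R. A. Anderson, Mathematical modelling of tissue invasion, in \emph{Cancer Modelling and Simulation}, Chapman \& Hall/CRC, 2003.
\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{FIIY} K. Fujie, S. Ishida, A. Ito and T. Yokota, Large time behavior in a chemotaxis model with nonlinear general diffusion for tumor invasion, \emph{Funkcial. Ekvac.} 61 (2018), 37--80.
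\bibitem{FIWY} K. Fujie, A. Ito, M. Winkler and T. Yokota, Stabilization in a chemotaxis model for tumor invasion, \emph{Discrete Contin. Dyn. Syst.} 36 (2016), 151--169.
\bibitem{FIY} K. Fujie, A. Ito and T. Yokota, Existence and uniqueness of local classical solutions to modified tumor invasion models of Chaplain--Anderson type, \emph{Adv. Math. Sci. Appl.} 24 (2014), 67--84.
\bibitem{FS} K. Fujie and T. Senba, Application of an Adams type inequality to a two-chemical substances chemotaxis system, \emph{J. Differential Equations} 263 (2017), 88--148.
\bibitem{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, \emph{Ast\'erisque} 336 (2011).
\bibitem{IY} S. Ishida and T. Yokota, Boundedness and weak stabilization in a degenerate chemotaxis model arising from tumor invasion, \emph{J. Differential Equations} 371 (2023), 450--480.
\bibitem{JLS} H.-Y. Jin, Z. Liu and S. Shi, Global dynamics of a quasilinear chemotaxis model arising from tumor invasion, \emph{Nonlinear Anal. Real World Appl.} 44 (2018), 18--39.
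\bibitem{JX} H.-Y. Jin and T. Xiang, Boundedness and exponential convergence of a chemotaxis model for tumor invasion, arXiv:1604.03898.
\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.
\bibitem{MLL} X. Mao, M. Liu and Y. Li, Finite-time blowup in a fully parabolic chemotaxis model involving indirect signal production, arXiv:2503.12439.
\bibitem{Min} G. Mingione, Gradient potential estimates, \emph{J. Eur. Math. Soc.} 13 (2011), 459--486.
\bibitem{PV} M. M. Porzio and V. Vespri, H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 103 (1993), 146--178.
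\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
\bibitem{TW} Y. Tao and M. Winkler, A switch in dimension dependence of critical blow-up exponents in a Keller--Segel system involving indirect signal production, arXiv:2411.06475.
\bibitem{Tos} G. Toscani, Finite time blow up in Kaniadakis--Quarati model of Bose--Einstein particles, \emph{Comm. Partial Differential Equations} 37 (2012), 77--87.
\end{thebibliography}
\end{document}
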